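\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\ep{\varepsilon}
\def\La{\Lambda}

\title[Subbundles of general direct images]{Subbundles of direct images of general vector bundles on curves}
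\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville conjectured that the direct image of a general vector bundle under a finite cover of a curve of genus at least two is stable. For every cover, and uniformly in the genus, we prove the stability inequality for all subbundles of rank or corank at most $N^{1-o(1)}$, where $N$ is the rank of the direct image. This follows from a lower bound for their Segre invariants which is linear in $N$. Subbundles of intermediate rank are not treated, so that the conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Since the work of Beauville, Narasimhan and Ramanan on spectral curves \cite{BNR}, direct images have served as a way to pass from Jacobians to moduli spaces of vector bundles. A general bundle on a curve is the direct image of a line bundle on a suitable cover, and this allows one to study generalised theta functions by means of classical ones.

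One may then ask what happens when the cover is given in advance. Let $f:X\to Y$ be a finite morphism of smooth connected complex projective curves, where $Y$ has genus $g\geq 2$. In 2000, Beauville conjectured that $f_*V$ is stable for a general vector bundle $V$ on $X$ of any rank and degree, see \cite{B00} and \cite[Conjecture 6.5]{B06}. He proved this for \'etale covers, for covers of small degree compared to the genus, and for line bundles of small Euler characteristic. Mehta and Pauly treated semistability for the Frobenius morphism \cite{MP}. Coskun, Larson and Vogt proved the conjecture when $f$ is general in a component of a Hurwitz space \cite{CLV}. Their argument degenerates the cover, and so does not apply to a prescribed one. For arbitrary covers, the problem is recorded as open in the survey \cite{CLVsurvey}.

In this paper we make no assumption on $f$, and ask instead which ranks a destabilising subbundle could have. Recall that the \emph{Segre invariant} of a subbundle $F$ of a vector bundle $E$ is
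$$
s(F)=\rank(F)\deg(E)-\rank(E)\deg(F),
$$
so that $E$ is stable exactly when $s(F)>0$ for all proper non-zero $F$. To state our bound, we need a slowly growing function. For $N\geq 2$, set $q=\lfloor\log_2N\rfloor+1$, let $m$ be the least positive integer with $(50q)^{m(m-1)/2}>N$, and put
\begin{equation}
\label{eq:w}
w(N)=(50q)^m.
\end{equation}
As $2\leq m\leq 2+\sqrt{2\log N/\log(50q)}$, we have
$$
10^4\leq w(N)\leq (50q)^2\exp\sqrt{2\log N\log(50q)}=N^{o(1)}.
$$
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $f:X\to Y$ be a finite morphism of smooth connected complex projective curves, with $Y$ of genus at least $2$. Let $V$ be a general vector bundle on $X$ of any given rank and degree, and suppose that $N=\rank(f_*V)\geq 2$. Then every subbundle $F\subset f_*V$ of rank $0<k<N$ satisfies
$$
s(F)\geq \frac{N}{1000}-2\,w(N)\min(k,N-k).
$$
\end{theorem}

\begin{corollary}
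\label{cor:rank}
There is an absolute constant $C$ such that, in the setting of Theorem \ref{thm:main}, any proper non-zero subbundle with $\mu(F)\geq\mu(f_*V)$ has rank and corank at least
$$
\frac{N}{2000\,w(N)}\geq N\exp\big(-C\sqrt{\log N\,\log\log 3N}\,\big).
$$
In particular, for every $\theta<1$ there is $N_\theta$, independent of $f$, such that for $N\geq N_\theta$ no subbundle of rank or corank at most $N^\theta$ destabilises $f_*V$.
\end{corollary}

\begin{remark}
This falls short of Beauville's conjecture. The exponent in Corollary \ref{cor:rank} is the largest possible, but the ranks between $N^{1-o(1)}$ and $N-N^{1-o(1)}$ are not excluded. We have not tried to optimise the constants, and the statements only have content for large $N$. For fixed $g$, the main term of Theorem \ref{thm:main} has the right order, since every bundle of rank $N$ on $Y$ has a line subbundle with $s\leq (N-1)g$, by \cite{MS}.
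\end{remark}

The proof reduces to the case of a line bundle $L$, with $f$ of degree $n$. A dimension count shows that a subbundle of $f_*L$ of slope close to $\mu(f_*L)$ must depend on roughly $n(g-1)$ moduli at least. By itself, this only excludes ranks up to the order of $\sqrt n$. To go further, we run a Euclidean algorithm on pairs formed by a subsheaf of $F$ and a quotient of $f_*L/F$, repeatedly passing to the kernel or the cokernel of a map between them. When the algorithm stops, the two bundles are almost isomorphic. We then join them by a pencil of maps with few poles, and such a pencil leaves too few moduli.

The main difficulty is to supply a non-zero map at every step, since the loss in degree must not accumulate. We show that a single modification of $L$ at $w(n)$ points is enough for all the steps at once, see Theorem \ref{thm:span} and Corollary \ref{cor:maps}.

\begin{remark}
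Several ingredients have antecedents. The reduction to line bundles is due to Beauville \cite{B00}. Lemma \ref{lem:pole} is a Serre dual form of the deformation argument that Landesman and Litt use for isomonodromic families \cite{LL}. Lemma \ref{lem:window} belongs to the study of general twists begun by Raynaud \cite{Ray}, and uses the first order argument familiar from \cite{GL}. The cube in Lemma \ref{lem:cube} is the diagonal device of linear algebra proofs of set-pair inequalities.
\end{remark}

\subsection*{Outline:} In Section \ref{sec:setup} we fix our conventions and construct maps with a single pole. Section \ref{sec:moduli} contains the dimension count. In Section \ref{sec:span} we prove the spanning theorem which feeds the algorithm, and in Section \ref{sec:descent} we carry out the descent and prove Theorem \ref{thm:main} for line bundles. Finally, Section \ref{sec:consequences} deals with higher rank and with special line bundles.

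\section{Direct images and their subbundles}
\label{sec:setup}

Until Section \ref{sec:consequences}, $f:X\to Y$ has degree $n\geq2$, and $w=w(n)$. We write $g_X$ for the genus of $X$ and $\Pic^d$ for $\Pic^d(X)$. We refer to \cite{HL} for the standard facts on Quot schemes and stability. In particular, we use that semistability is preserved by finite pullback, and that stable bundles of rank $r$ and fixed degree on $Y$ have a smooth moduli space of dimension $r^2(g-1)+1$.

\subsection{Generic line bundles}
\label{sec:generic}
Fix a countable algebraically closed field $K_0\subset\C$ over which $f$ is defined. A complex point of an irreducible $K_0$-variety is \emph{generic} if it lies on no proper closed $K_0$-subvariety. The word \emph{general} will refer to a dense Zariski open set. The group $\mathrm{Aut}(\C/K_0)$ acts transitively on the generic points. It also acts on the coherent sheaves on $Y$, preserving ranks, degrees and exact sequences.

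\begin{definition}
A \emph{copy} of a vector bundle $P$ on $Y$ is a bundle $P^\tau\otimes\alpha$, with $\tau\in\mathrm{Aut}(\C/K_0)$ and $\alpha\in\Pic^0(Y)$.
\end{definition}

Subsheaves and quotients of a copy of $P$ correspond to subsheaves and quotients of $P$ with the same ranks and degrees. Similarly, a map from a copy of $P$ to a bundle $P'$ gives a map of the same rank from $P$ to a copy of $P'$.

Relative duality reads
\begin{equation}
\label{eq:dual}
(f_*L)^\vee\cong f_*(L^{-1}\otimes\omega_{X/Y}),
\end{equation}
and the line bundle on the right is generic if $L$ is. This will allow us to exchange subbundles and quotients.

\subsection{Maps with one pole}
If $y\in Y$ is not a branch point, the fibre of $f_*L$ at $y$ is $\bigoplus_{f(x)=y}L_x$. We denote by $e_x$ the projector onto $L_x$. By adjunction, a non-zero subsheaf of $f_*L$ has non-zero image in $L_x$ for all but finitely many $x$. By \eqref{eq:dual}, $L_x$ has non-zero image in a given non-zero quotient bundle of $f_*L$ for all but finitely many $x$.

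\begin{lemma}
\label{lem:pole}
Let $L$ be generic, and let $F\subset f_*L$ be a subbundle with quotient $Q$. For each $x\in X$ such that $y=f(x)$ is not a branch point, there is a homomorphism $\psi_x:F\to Q(y)$ whose residue at $y$ is the map $F_y\to Q_y$ induced by $e_x$.
\end{lemma}

\begin{proof}
Let $Z$ be the smallest closed $K_0$-subvariety of the relative Quot scheme over $\Pic^{\deg L}$ that contains $(L,F)$. It dominates $\Pic^{\deg L}$, and $(L,F)$ is a generic point of $Z$. By generic smoothness, $F$ extends along every first order deformation of $L$. Thus the obstruction map
$$
H^1(X,\cO_X)=H^1(Y,f_*\cO_X)\to H^1(Y,\sEnd(f_*L))\to H^1(Y,\sHom(F,Q))
$$
vanishes. Apply this to the class of the principal part $e_x/z$, where $z$ is a local coordinate at $y$. The induced principal part of $\sHom(F,Q)$ has zero class in $H^1$, and so comes from a global section of $\sHom(F,Q)(y)$.
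\end{proof}

\begin{remark}
\label{rem:pole}
Let $P\subset F$ be a non-zero subsheaf and $P'$ a non-zero quotient bundle of $Q$. Then for all but finitely many $x$, the rational map $P\to P'$ induced by $\psi_x$ really has a pole at $f(x)$. As the residues have rank at most one, all linear combinations of $j$ given maps $\psi_x$ are regular on one subsheaf of $P$ of colength at most $j$.
\end{remark}

\section{Counting moduli of subbundles}
\label{sec:moduli}

In this section we show that a subbundle of large slope has to move with $L$. We begin with a bundle that does not move.

\begin{lemma}
\label{lem:window}
Let $V$ be a semistable bundle of rank $r$ on $X$. If $H^0(V\otimes L)\neq0$ for all $L\in\Pic^d$, then $\mu(V)+d+r>g_X$.
\end{lemma}

\begin{proof}
For general $L\in\Pic^j$, let $W(L)\subset V$ be the subbundle such that $W(L)\otimes L$ is generically generated by $H^0(V\otimes L)$. We have $W(L)\subset W(L(x))$ for general $x$. The ranks obtained for $j=d,\ldots,d+r$ lie between $1$ and $r$, so two consecutive ones agree. For some $j\leq d+r-1$ we therefore have
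$$
W(L)=W(L(x))=W(L(x-x'))
$$
for general $L\in\Pic^j$ and $x,x'\in X$. Iterating $g_X$ times, we see that $W=W(L)$ does not depend on the general $L\in\Pic^j$.

For general $L$, all the sections of $W\otimes L$ extend along the first order deformations of $L$. Hence the cup product $H^1(\cO_X)\otimes H^0(W\otimes L)\to H^1(W\otimes L)$ vanishes. By Serre duality, any map $W\otimes L\to\omega_X$ then kills all global sections, and so is zero. It follows that $\chi(W\otimes L)>0$, and that $\mu(V)+j\geq\mu(W)+j>g_X-1$.
\end{proof}

For a stable bundle $P$ of rank $r$ on $Y$, let $\gamma(P)$ be the transcendence degree over $K_0$ of the point that it defines in the moduli space. Then
\begin{equation}
\label{eq:trivial}
\gamma(P)+r\leq r^2(g-1)+1+r\leq 3r^2(g-1).
\end{equation}

\begin{proposition}
\label{prop:moduli}
Let $L$ be generic, let $P$ be a stable subsheaf of $f_*L$, and let $P'$ be a stable quotient bundle of $f_*L$. Then
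\begin{align*}
\gamma(P)+\rank(P)&>n\big(g-1+\mu(P)-\mu(f_*L)\big),\\
\gamma(P')+\rank(P')&>n\big(g-1+\mu(f_*L)-\mu(P')\big).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:dual} it is enough to prove the first inequality. Set $d=\deg L$, $\gamma=\gamma(P)$ and $V=f^*P^\vee$, which is semistable. The closed set
$$
Z=\{L'\in\Pic^d : H^0(V\otimes L')\neq0\}
$$
contains $L$, and is defined over a field of transcendence degree $\gamma$ over $K_0$. Hence $\dim Z\geq g_X-\gamma$. As $X$ generates its Jacobian, adding $X$ to a proper irreducible subvariety of a Picard variety increases the dimension. So $H^0(V\otimes L')\neq0$ for all $L'\in\Pic^{d+\gamma}$, and Lemma \ref{lem:window} gives
$$
-n\mu(P)+d+\gamma+\rank(P)>g_X.
$$
The result follows from $d+1-g_X=\chi(L)=n(\mu(f_*L)+1-g)$.
\end{proof}

\section{Spanning by modifications}
\label{sec:span}

The goal of this section is to produce the maps used in the descent. We will show that a subbundle of $f_*L$ which grows with $L$, and commutes with twisting by $\Pic^0(Y)$, fills up $f_*L$ within $w$ steps. The idea is to take finite differences repeatedly. Each of them divides the rank by a large factor, and the process could only stop at a stationary object. We exclude these in Section \ref{sec:stationary}, before setting up the induction in Section \ref{sec:induction}.

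\subsection{Systems and layers}
For any divisor $\La$ on $X$, the generic fibre of $f_*\cO_X(\La)$ is $\C(X)$. We identify the subbundles of $f_*\cO_X(\La)$ with the $\C(Y)$-subspaces of $\C(X)$, and dimensions are taken over $\C(Y)$.

Let $\cP_d$ be a Poincar\'e bundle on $\Pic^d\times X$, and let $\cE_d$ be its direct image on $\Pic^d\times Y$. A saturated subsheaf of $\cE_d$ is a subbundle over a dense open subset of $\Pic^d$. It thus defines a subspace $S(\La)\subset\C(X)$ for each divisor $\La$ of degree $d$ whose class is general.

\begin{definition}
\label{def:system}
A \emph{system} $S$ is a collection of saturated subsheaves of the $\cE_d$, for $d\in\Z$, such that
\begin{enumerate}
\item[$(S1)$] $S(\La)\subset S(\La+x)$ for general $\La$ and $x\in X$;
\item[$(S2)$] $S(\La+f^*\Gamma)=S(\La)$ for general $\La$ and general $\Gamma$ of degree $0$ on $Y$.
\end{enumerate}
\end{definition}

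Both conditions are closed, so they hold whenever both sides are defined. Sums and intersections of systems are systems, as are the translates $\La\mapsto S(\La+D)$ by a fixed divisor. Each statement below involves finitely many auxiliary points of $X$. These are chosen in general position with respect to the data fixed earlier, and $\La$ is general with respect to all of them.

\begin{theorem}
\label{thm:span}
If a system $S$ is non-zero in degree $d$, then $S(\La)=\C(X)$ for general $\La$ of degree $d+w$.
\end{theorem}

For the proof we fix a point $x_0\in X$, which will be specified in Section \ref{sec:spanconclusion}.

\begin{definition}
A \emph{layer} $G=S'/S''$ is a pair of systems $S''\subset S'$ such that
\begin{equation}
\label{eq:killed}
S'(\La)\subset S''(\La+x_0).
\end{equation}
\end{definition}

An effective divisor $D$ induces a linear map $G(\La)\to G(\La+D)$, which we write $v\mapsto D\cdot v$. Thus $(D+D')\cdot v=D\cdot(D'\cdot v)$, and \eqref{eq:killed} says that $x_0$ acts by zero. For $a\leq b$, we let $\rho_G(a,b)$ be the rank of this map for general $\La$ of degree $a$ and general $D$ of degree $b-a$. It can only decrease when the interval $[a,b]$ is enlarged. We say that $G$ has \emph{size} $(\ell,R)$ if, for some $a$, we have $\rho_G(a,a+\ell)>0$ and $\dim G\leq R$ in all the degrees $a,\ldots,a+\ell$.

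\subsection{Stationary layers}
\label{sec:stationary}
The next lemma is the one place where $(S2)$ is used.

\begin{lemma}
\label{lem:stationary}
Let $G$ be a layer, which need only be defined in three consecutive degrees $d,d+1,d+2$. Suppose that a general point $x$ induces isomorphisms $G(\La)\to G(\La+x)$ for $\deg\La=d$ and $\deg\La=d+1$. Then $G$ vanishes in these three degrees.
\end{lemma}

\begin{proof}
Let $\nu$ be the common dimension. Take a very general point $y\in Y$, so that in particular $f(x_0)-y$ is not torsion in $\Pic^0(Y)$. Normalise the Poincar\'e bundles at a point $p_0\in f^{-1}(y)$. Restricting $S''\subset S'$ to $\Pic^j\times\{y\}$ and saturating, we obtain a torsion-free subquotient $\cM_j$ of rank $\nu$ of
$$
\cE_{j,y}=\bigoplus_{f(p)=y}\cP_j|_{\Pic^j\times\{p\}}.
$$
Set $\cN_j=\det\cM_j$. The pullback of $\cE_{j,y}$ by the map $\Pic^0(Y)\to\Pic^j$, $\alpha\mapsto L\otimes f^*\alpha$, is trivial. For general $L$, the two subsheaves pull back to constant subbundles, by $(S2)$. Hence the pullback of $\cN_j$ by this map is trivial.

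Let $\pi:\Pic^j\times X\to\Pic^j$ be the projection, and let $a(L,x)=L(x)$. With our normalisation, the inclusions $L\subset L(x)$ define a map $\pi^*\cE_{j,y}\to a^*\cE_{j+1,y}\otimes\cO_X(p_0)$. For $j=d,d+1$, it induces
$$
\pi^*\cM_j\to a^*\cM_{j+1}\otimes\cO_X(p_0).
$$
This map is generically an isomorphism, and it vanishes along $\Pic^j\times\{x_0\}$ by \eqref{eq:killed}. Taking determinants, we get an effective divisor $Z_j$ on $\Pic^j\times X$ with
$$
\cO(Z_j)\cong a^*\cN_{j+1}\otimes\pi^*\cN_j^{-1}\otimes\cO_X\big(\nu(p_0-x_0)\big).
$$
Let $\delta_j$ be the degree of $\cN_j$ on an Abel--Jacobi curve, or equivalently on its opposite. The curves $x\mapsto(L,x)$ cover $\Pic^j\times X$, and $Z_j$ has degree $\delta_{j+1}$ on them. The curves $x\mapsto(L(-x),x)$ also cover it, and $Z_j$ has degree $-\delta_j$ on them. Using $Z_d$ and $Z_{d+1}$, we deduce that $\delta_{d+1}=0$.

It follows that $Z_d$ misses the general curve $\{L\}\times X$. Therefore $\cN_{d+1}$ restricts to $\cO_X(\nu(x_0-p_0))$ on the general Abel--Jacobi curve. Restriction to such a curve is injective on algebraically trivial line bundles. So $\cN_{d+1}$ is invariant under translation, hence algebraically trivial, and hence equal to the $\nu$-th power of $\cP_{d+1}|_{\Pic^{d+1}\times\{x_0\}}$. Its pullback to $\Pic^0(Y)$ then corresponds to $\nu(f(x_0)-y)$ under autoduality. This pullback is trivial, so $\nu=0$.
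\end{proof}

\subsection{The inductive argument}
\label{sec:induction}
Recall that $q=\lfloor\log_2n\rfloor+1$, so that $2^q>n$.

\begin{proposition}
\label{prop:step}
Let $u\geq1$ be an integer. If there is a layer of size $(50qu,R)$, then there is a layer of size $(u,R/u)$.
\end{proposition}

The proof occupies the rest of Section \ref{sec:induction}. Let $G=S'/S''$ be the given layer, and write $\rho=\rho_G$, $\ell=50qu$ and $t=3u$. After renumbering the degrees, we may assume that the relevant interval is $[0,\ell]$. For a general point $x$, the cokernel and the kernel of $x:G(\La)\to G(\La+x)$ are layers:
$$
G^+(\La)=\frac{S'(\La+x)}{S'(\La)+S''(\La+x)},\qquad
G^-(\La)=\frac{S'(\La)\cap S''(\La+x)}{S''(\La)}.
$$

\begin{lemma}
\label{lem:long}
Suppose that $\rho_{G^+}(a,a+t)>0$ or $\rho_{G^-}(a,a+t)>0$ for some $a$ with $0\leq a<\ell-t$. Then there is a layer of size $(u,R/u)$.
\end{lemma}

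\begin{proof}
The subspace $(x+D)\cdot G(\La)$ of $D\cdot G(\La+x)$ maps to zero in $G^+(\La+D)$. Similarly, $D\cdot G^-(\La)$ lies in the kernel of $x$ on $D\cdot G(\La)$. Hence
$$
\rho_{G^+}(i,j)\leq\rho(i+1,j+1)-\rho(i,j+1),\qquad
\rho_{G^-}(i,j)\leq\rho(i,j)-\rho(i,j+1).
$$
Sum the first inequality over $a+u\leq i<a+2u$ with $j=a+2u$, and the second over $a+u\leq j<a+2u$ with $i=a+u$. Both sums telescope and are at most $R$. By monotonicity,
$$
\rho_{G^\pm}(a+u,a+2u)\leq R/u.
$$
Take the sign given by the hypothesis, and fix a general effective divisor $D$ of degree $2u$. The quotient $H$ of $G^\pm$ by the kernel of $D$ is a layer. In a degree $j\in[a,a+u]$, its dimension is $\rho_{G^\pm}(j,j+2u)\leq R/u$. Moreover $\rho_H(a,a+u)=\rho_{G^\pm}(a,a+3u)>0$.
\end{proof}

From now on we assume that the hypothesis of Lemma \ref{lem:long} fails, and we will contradict Lemma \ref{lem:stationary}. For general $x$, general effective $D$ of degree $t$, and $0\leq\deg\La<\ell-t$, our assumption means that
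$$
D\cdot G(\La+x)\subset x\cdot G(\La+D),\qquad \ker(x|_{G(\La)})\subset\ker(D|_{G(\La)}).
$$
Let $B$ be a sum of at most $j$ general points, with repetitions allowed, and let $D$ be general and effective of degree $jt$. Removing the points of $B$ one at a time, we obtain
\begin{equation}
\label{eq:invert}
D\cdot G(\La+B)\subset B\cdot G(\La+D),\qquad \ker(B|_{G(\La)})\subset\ker(D|_{G(\La)}),
\end{equation}
provided that all the degrees met on the way lie in $[0,\ell]$. Set $J=2q+1$. In what follows they will lie between $0$ and $4Jt+2J+3\leq\ell$.

We use \eqref{eq:invert} to let non-effective divisors act. Fix four general effective divisors $D_1,\ldots,D_4$ of degree $Jt$. Let $M=A-B$, where $A$ and $B$ are sums of general points with $\deg B\leq J$ and $0\leq\deg M\leq2$. For $\La$ of degree $0$ and $v\in G(\La)$, choose $v'\in G(\La+M+D_1)$ with $B\cdot v'=(D_1+A)\cdot v$, and set
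$$
\theta_M(v)=D_2\cdot v'\in G(\La+M+D_1+D_2).
$$
By \eqref{eq:invert}, such a $v'$ exists, and $\theta_M$ is a well defined linear map. In the same way, with $D_3,D_4$ in place of $D_1,D_2$, we define maps $\theta'_{M'}$ starting in degree $2Jt+i$, for $i\in\{0,1,2\}$ and $M'=A'-B'$ of degree $2-i$.

\begin{lemma}
\label{lem:compose}
The composition $\theta'_{M'}\circ\theta_M$ depends only on the divisor $M+M'$.
\end{lemma}

\begin{proof}
With $v'$ as above, choose $v''$ with $B'\cdot v''=(D_3+A')\cdot v'$. Then $\theta'_{M'}\theta_M(v)=(D_2+D_4)\cdot v''$, and
$$
(B+B')\cdot v''=(D_1+D_3+A+A')\cdot v.
$$
By \eqref{eq:invert} with $j=2J$, all the solutions $v''$ of this equation have the same image under $D_2+D_4$. Now cancel the points common to $A+A'$ and $B+B'$. The resulting equation depends only on $M+M'$. It has a solution by \eqref{eq:invert}, and this also solves the original equation.
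\end{proof}

We say that a divisor of given degree is \emph{general of depth $j$} if it is a difference $A-B$ of general effective divisors with $\deg B=j$. For $\La$ of degree $2Jt+i$, with $i\in\{0,1,2\}$, define subspaces of $G(\La)$ by
$$
U_j(\La)=\sum_M\theta_M\big(G(\La-M-D_1-D_2)\big),\qquad
T_j(\La)=\bigcap_{M'}\ker\theta'_{M'}.
$$
Here $M$ and $M'$ range over the general divisors of depth at most $j$, of degrees $i$ and $2-i$ respectively. Finitely many of them suffice, so $U_j$ and $T_j$ are obtained from translates of $S'$ and $S''$ by finitely many sums and intersections. In particular they vary algebraically with $\La$ and satisfy $(S2)$.

\begin{lemma}
\label{lem:cube}
In each of the three degrees, we have $U_{q+1}\subset U_q+T_q$ and $U_q\cap T_{q-1}\subset T_q$.
\end{lemma}

\begin{proof}
Suppose that the first inclusion fails in degree $2Jt+i$. Then $\im\theta_M\not\subset U_q+T_q$ for $M$ general of depth $q+1$. Take a general effective divisor $M_0$ of degree $i$, and general points $z_l,z_l'$ for $1\leq l\leq q+1$. For a subset $I\subset\{1,\ldots,q+1\}$ with complement $I^c$, put $z_I=\sum_{l\in I}(z_l-z'_l)$. For two subsets $I$ and $I'$, consider
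$$
M_{I,I'}=M_0+z_I-z_{(I')^c}.
$$
The indices in the symmetric difference of $I$ and $I'$ cancel. So $M_{I,I'}$ is general of depth $q+1$ if $I=I'$, and of depth at most $q$ otherwise. For each $I$ we can therefore choose a vector $v_I\in G(\La+z_{I^c}-M_0-D_1-D_2)$, and a linear form $\lambda_I$ on $G(\La+z_I)$ vanishing on $U_q+T_q$, such that
\begin{equation}
\label{eq:diagonal}
\lambda_I\big(\theta_{M_{I,I'}}(v_{I'})\big)\neq0\quad\Longleftrightarrow\quad I=I'.
\end{equation}
As $\lambda_I$ vanishes on $T_q$, it is a finite sum $\sum_b\lambda_{I,b}\circ\theta'_{M'_b}$, with the $M'_b$ general of depth at most $q$. Since $J=2q+1$, we may define a form and a vector on the single space $G(\La)$ by
$$
\tilde\lambda_I=\sum_b\lambda_{I,b}\circ\theta'_{M'_b+z_I},\qquad
\tilde v_I=\theta_{M_0-z_{I^c}}(v_I).
$$
By Lemma \ref{lem:compose}, $\tilde\lambda_I(\tilde v_{I'})$ is the quantity appearing in \eqref{eq:diagonal}. The $2^{q+1}$ vectors $\tilde v_I$ are thus linearly independent, which contradicts $\dim G(\La)\leq n<2^q$.

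The proof of the second inclusion is the transpose. If it fails, take $q$ pairs of points $z_l,z_l'$ and a general effective divisor $M_0'$ of degree $2-i$. For each $I\subset\{1,\ldots,q\}$, there are then a vector $v_I\in(U_q\cap T_{q-1})(\La+z_I)$ and a form $\lambda_I$ on $G(\La+z_{I^c}+M_0'+D_3+D_4)$ such that
$$
\lambda_I\big(\theta'_{M_0'+z_{I^c}-z_{I'}}(v_{I'})\big)\neq0\quad\Longleftrightarrow\quad I=I'.
$$
Write $v_I=\sum_b\theta_{M_b}(v_{I,b})$, with the $M_b$ of depth at most $q$. The vectors $\sum_b\theta_{M_b-z_I}(v_{I,b})$ of $G(\La)$ and the forms $\lambda_I\circ\theta'_{M_0'+z_{I^c}}$ have the same pairings. This gives $2^q\leq n$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
By Lemma \ref{lem:long}, it remains to rule out the situation that we have just studied. For a general point $x$, the definitions give $x\cdot\theta_M(v)=\theta_{M+x}(v)$ and $\theta'_{M'}(x\cdot v)=\theta'_{M'+x}(v)$. So $x$ maps $U_q(\La)$ into $U_q(\La+x)$, and $T_q(\La)$ into $T_q(\La+x)$. Hence
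$$
H=(U_q+T_q)/T_q
$$
is a layer in the degrees $2Jt$, $2Jt+1$ and $2Jt+2$, which inherits \eqref{eq:killed} from $G$. If $M$ and $M'$ are effective, then $\theta'_{M'}\theta_M$ is the action of a general effective divisor of degree $4Jt+2\leq\ell$. This is non-zero because $\rho(0,\ell)>0$, and therefore $H\neq0$.

We claim that $x:H(\La)\to H(\La+x)$ is an isomorphism in the first two degrees. Since $\theta_M=x\cdot\theta_{M-x}$, Lemma \ref{lem:cube} gives
$$
U_q(\La+x)\subset x\cdot U_{q+1}(\La)\subset x\cdot U_q(\La)+T_q(\La+x),
$$
so the map is onto. Next, let $v\in U_q(\La)$ with $x\cdot v\in T_q(\La+x)$. For $M'$ general of depth at most $q-1$ we have $\theta'_{M'}(v)=\theta'_{M'-x}(x\cdot v)=0$. Thus $v\in T_{q-1}(\La)$, and so $v\in T_q(\La)$ by Lemma \ref{lem:cube}. This proves the claim, which contradicts Lemma \ref{lem:stationary}.
\end{proof}

\subsection{Conclusion}
\label{sec:spanconclusion}

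\begin{proof}[Proof of Theorem \ref{thm:span}]
Suppose that $S$ is proper in degree $d+w$. Let $\La$ be general of degree $d$, and let $D$ be general and effective of degree $w$. We claim that $S(\La+x)\not\subset S(\La+D)$ for general $x$.

Indeed, the pair $(\cO_X(\La+x),x)$ is general in $\Pic^{d+1}\times X$. So near $y=f(x)$, the non-zero subbundle $S(\La+x)$ has a section which generates $\cO_X(\La+x)$ at $x$. Multiplying it by a local coordinate at $y$, we get a section of $f_*\cO_X(\La)$ whose value at $y$ spans the image of $e_x$. If the claim failed, the subbundle of $f_*\cO_X(\La)$ with generic fibre $S(\La+D)$ would contain this line for general $x$. It would then contain the whole fibre over a general point of $Y$, contrary to our assumption.

Choose $x_0$ general. By the claim, $G(\La)=S(\La+x_0)/S(\La)$ is a layer with $\rho_G(d,d+w)>0$. It has size $((50q)^m,n)$, in the notation of \eqref{eq:w}. Applying Proposition \ref{prop:step} with $u=(50q)^{m-1},\ldots,50q,1$ in turn, we find a layer of size $(1,R)$ with $R=n/(50q)^{m(m-1)/2}<1$. This is absurd.
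\end{proof}

Only the following consequence will be used later on.

\begin{corollary}
\label{cor:maps}
Let $L_1$ and $L_2$ each be generic, with $\deg L_2=\deg L_1+w$. Let $P$ be a non-zero subsheaf of $f_*L_1$, and let $P'$ be a non-zero quotient bundle of $f_*L_2$. Then there is a non-zero map from a copy of $P$ to $P'$. Moreover, $\mu(P)\leq\mu(P')$.
\end{corollary}

\begin{proof}
Let $d=\deg L_1$, and let $Z$ be the $K_0$-closure of $(L_1,P)$ in the relative Quot scheme. For $j\geq0$, consider the surjection
$$
Z\times\Pic^0(Y)\times X^j\to\Pic^{d+j},\qquad
\big((\tilde L,\tilde P),\alpha,(x_i)\big)\mapsto\tilde L\otimes f^*\alpha\otimes\cO_X\big(\textstyle\sum x_i\big).
$$
Each point in the fibre over $L$ defines a subsheaf $\tilde P\otimes\alpha$ of $f_*L$. Let $S(L)$ be the subbundle that these subsheaves span. For general $L$ it is the fibre of a saturated subsheaf of $\cE_{d+j}$, defined over $K_0$. Conditions $(S1)$ and $(S2)$ hold by construction, so that on setting $S=0$ in degrees below $d$ we get a system. By Theorem \ref{thm:span}, $S(L_2)=f_*L_2$.

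As $L_2$ is generic, the generic points of $Z\times\Pic^0(Y)\times X^w$ are dense in the fibre over $L_2$. The subsheaves that they define are copies of $P$, and one of them has non-zero image in $P'$. For the last assertion, apply this to a stable subsheaf of $P$ of slope at least $\mu(P)$, and to a stable quotient of $P'$ of slope at most $\mu(P')$.
\end{proof}

\section{The descent}
\label{sec:descent}

We now prove Theorem \ref{thm:main} for a generic line bundle $L_1$. Set $\sigma=n/1000$. By \eqref{eq:dual}, we only need to consider subbundles $F\subset f_*L_1$ of rank $0<k\leq n/2$. Throughout this section we assume, for a contradiction, that
\begin{equation}
\label{eq:assume}
s(F)+2kw<\sigma.
\end{equation}

\subsection{Pairs}
Fix an effective divisor $D$ of degree $w$ defined over $K_0$, so that $L_2=L_1(D)$ is generic. Let $Q$ be the quotient of $f_*L_2$ by the saturation of $F$.

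\begin{definition}
A \emph{pair} $(P,P')$ consists of a non-zero subsheaf $P$ of $F$ and a non-zero quotient bundle $P'$ of $Q$. If their ranks are $r$ and $r'$, we set
$$
\ep(P,P')=\mu(P')-\mu(P),\qquad s(P,P')=rr'\,\ep(P,P').
$$
The pair is \emph{admissible} if $\ep(P,P')\leq\frac12$ and $s(P,P')\leq\sigma$.
\end{definition}

By Corollary \ref{cor:maps}, both quantities are non-negative. In particular
$$
0\leq s(F,Q)\leq s(F)+kw.
$$
Together with \eqref{eq:assume} and $k(n-k)\geq n/2$, this shows that $(F,Q)$ is admissible, and that
\begin{equation}
\label{eq:kw}
kw<\sigma.
\end{equation}

\begin{lemma}
\label{lem:pairs}
Let $(P,P')$ be a pair of stable bundles of ranks $r,r'$, and let $\ep=\ep(P,P')$. Then each of $\gamma(P)+r$ and $\gamma(P')+r'$ exceeds $n(g-1-\ep)$, and their sum exceeds $n(2g-2-\ep)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:moduli} to $P\subset f_*L_1$ and to $f_*L_2\to P'$. The first assertion follows since $\mu(f_*L_1)\leq\mu(P')$ and $\mu(P)\leq\mu(f_*L_2)$, by Corollary \ref{cor:maps}. The second follows by adding the two inequalities, as $\mu(f_*L_1)\leq\mu(f_*L_2)$.
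\end{proof}

\subsection{A minimal pair}
\label{sec:minimal}
We fix an admissible pair $(P,P')$ for which $r+r'$ is minimal. Both bundles are then stable. By Lemma \ref{lem:pairs},
\begin{equation}
\label{eq:many}
\gamma(P)+r>\tfrac12n(g-1),\qquad\gamma(P')+r'>\tfrac12n(g-1).
\end{equation}
It follows from \eqref{eq:trivial} that $r^2$ and $r'^2$ exceed $n/6$. Set $h=\sigma/r$. Using \eqref{eq:kw} and $r\leq k$, we get
\begin{equation}
\label{eq:h}
10^4\leq h\leq0.006\,r,\qquad h^2\leq6\cdot10^{-6}\,n.
\end{equation}
It is convenient to use the normalised degree $\delta=\deg-\mu(P)\rank$. Then $\delta(P)=0$ and $0\leq\delta(P')\leq h$. By stability, subsheaves of $P$ have $\delta\leq0$, subsheaves of $P'$ have $\delta\leq h$, and quotients of $P'$ have $\delta\geq0$. The same holds for copies.

Corollary \ref{cor:maps} gives a non-zero map $\varphi:P_1\to P'$ from a copy $P_1$ of $P$. Minimality forces it to be almost invertible.

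\begin{lemma}
\label{lem:nearlyiso}
The kernel and the cokernel of $\varphi$ have rank at most $3h$. In particular $|r-r'|\leq3h$.
\end{lemma}

\begin{proof}
Let $I$ be the image of $\varphi$ and let $\rho$ be its rank, so that $0\leq\delta(I)\leq\rho\,\delta(P')/r'$. If $\rho<r$, the kernel of $\varphi$ corresponds to a subsheaf $K\subset P$ with
$$
s(K,P')=(r-\rho)\delta(P')+r'\delta(I)\leq r\,\delta(P')\leq\sigma.
$$
By minimality $\ep(K,P')>\frac12$, whence $(r-\rho)r'<2\sigma$. If $\rho<r'$, the torsion-free quotient $C$ of $P'/I$ satisfies $s(P,C)=r\,\delta(C)\leq\sigma$, and in the same way $(r'-\rho)r<2\sigma$. The second inequality says that $r'-\rho<2h$. The first gives $r\leq r'+2\sigma/r'\leq1.012\,r'$, and then $r-\rho<2\sigma/r'\leq3h$.
\end{proof}

By a \emph{map with $j$ poles} we mean a homomorphism $P_0\to P'$, where $P_0\subset P$ has colength at most $j$. Such a map gives rise to two new pairs, one from its kernel and cokernel, and one from its image.

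\begin{lemma}
\label{lem:operations}
Suppose that there is a map with $j$ poles, of rank $\rho$.
\begin{enumerate}
\item[(i)] If $\rho<r-3h$, there is a pair whose two ranks are within $3h$ of $r-\rho$, with
$$
\ep\leq\frac{h+j}{r-\rho-3h},\qquad s\leq(h+j)(r-\rho+3h).
$$
\item[(ii)] If $\rho>3h$, there is a pair whose two ranks are within $3h$ of $\rho$, with
$$
\ep\leq\frac{2h+j}{\rho-3h},\qquad s\leq(2h+j)(\rho+3h).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a subsheaf of $P$ and $A'$ a quotient bundle of $P'$, both non-zero, with $\delta(A')-\delta(A)\leq e$. Since $\delta(A)\leq0\leq\delta(A')$, we have
$$
\ep(A,A')\leq\frac{e}{\min(\rank A,\rank A')},\qquad
s(A,A')\leq e\max(\rank A,\rank A').
$$
It is thus enough to find pairs of the stated ranks with $e=h+j$ and $e=2h+j$. Let $K$ and $I$ be the kernel and the image of the given map, so that $\delta(K)\geq-j-\delta(I)$.

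For (i), take $A=K$, and let $A'$ be the torsion-free quotient of $P'/I$. Then $\delta(A')\leq h-\delta(I)$, as required.

For (ii), we transport $I$ by means of $\varphi$. Let $A\subset P$ correspond to $\varphi^{-1}(I)\subset P_1$. The quotient $P_1/\varphi^{-1}(I)$ is $(I+\im\varphi)/I$, so $\delta(A)\geq\delta(I)-h$. Next, let $\varphi':P\to P_1'$ be the map to a copy of $P'$ which corresponds to $\varphi$. Let $A'$ be the quotient of $P'$ that corresponds to the torsion-free quotient of $P'_1/\varphi'(K)$. As $\delta(K\cap\ker\varphi')\leq0$, we have $\delta(\varphi'(K))\geq\delta(K)$, and hence $\delta(A')\leq h+j+\delta(I)$. The ranks of $A$ and $A'$ are within $3h$ of $\rho$ by Lemma \ref{lem:nearlyiso}.
\end{proof}

\subsection{Producing a pencil}
We call a map \emph{small} if its rank is at most $10h$, and \emph{large} if its rank is at least $r-10h$.

\begin{lemma}
\label{lem:dichotomy}
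Every map with two poles is small or large.
\end{lemma}

\begin{proof}
Suppose that its rank satisfies $10h<\rho<r-10h$. Apply part (i) of Lemma \ref{lem:operations} if $\rho\geq r/4$, and part (ii) otherwise. In both cases the new pair has $\ep\leq(2h+2)/(7h)\leq\frac12$. By \eqref{eq:h}, it also satisfies
$$
s\leq\max\Big\{(h+2)\big(\tfrac34r+3h\big),\ (2h+2)\big(\tfrac14r+3h\big)\Big\}\leq hr=\sigma.
$$
It is thus admissible. Its ranks are at most $\frac34r+3h<\min(r,r')$, which contradicts minimality.
\end{proof}

We now bring in the rational maps $\psi_x:P\to P'$, obtained by applying Lemma \ref{lem:pole} to the saturation of $F$ in $f_*L_2$.

\begin{proposition}
\label{prop:pencil}
There are points $x_1,x_2\in X$ such that $c_1\psi_{x_1}+c_2\psi_{x_2}$ is large for all $(c_1,c_2)\in\C^2\setminus\{0\}$.
\end{proposition}

\begin{proof}
Assume the contrary. If some $\psi_x$ is large, let $x_1$ be such a point, and otherwise let $x_1$ be arbitrary. In either case, Lemma \ref{lem:dichotomy} provides for each $x$ a constant $c_x$ such that $\chi_x=\psi_x-c_x\psi_{x_1}$ is small.

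We construct maps $\Psi_0=0,\Psi_1,\ldots$ of increasing rank, where $\Psi_j$ is a linear combination of $j$ of the $\chi_x$. Suppose that $\rank\Psi_j<20h$. Its generic kernel and cokernel are then non-zero, and define a pair. By Remark \ref{rem:pole}, for general $x$ the map that $\chi_x$ induces on this pair has a pole at $f(x)$, and so is non-zero. For a general constant $c$, the map $\Psi_{j+1}=\Psi_j+c\chi_x$ therefore satisfies
$$
\rank\Psi_j<\rank\Psi_{j+1}\leq\rank\Psi_j+10h.
$$
We stop at the first $\Psi_j$ of rank $\rho\geq20h$. Then $j\leq\rho\leq30h$, and $\Psi_j$ is a map with $\rho+1$ poles.

Part (ii) of Lemma \ref{lem:operations} gives a pair with ranks at most $33h$ and with
$$
\ep\leq\frac{2h+\rho+1}{\rho-3h}<\frac32.
$$
Passing to a subsheaf and to a quotient, we may assume that both its members are stable. The last assertion of Lemma \ref{lem:pairs} and \eqref{eq:trivial} then give
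$$
6(33h)^2(g-1)>n\big(2g-2-\tfrac32\big)\geq\tfrac12n(g-1).
$$
But $6(33h)^2<0.04\,n$ by \eqref{eq:h}, a contradiction.
\end{proof}

\subsection{Conclusion}
\label{sec:conclusion}
By Proposition \ref{prop:pencil}, we have a subsheaf $P_0\subset P$ of colength at most $2$, and two maps $\alpha,\beta:P_0\to P'$ all of whose non-trivial linear combinations are large. The first order deformations of $(P_0,P',\alpha,\beta)$ are given by the first hypercohomology group $\mathbb{H}^1$ of the complex
$$
\sEnd(P_0)\oplus\sEnd(P')\to\sHom(P_0,P')^{\oplus2},\qquad
(\xi,\xi')\mapsto(\xi'\alpha-\alpha\xi,\ \xi'\beta-\beta\xi),
$$
placed in degrees $0$ and $1$; see \cite{GK} for this complex. Let $\cA$ be its kernel and $\cB$ its cokernel.

\begin{lemma}
\label{lem:commutant}
We have $\rank\cB\leq\rank\cA\leq140\,\sigma$.
\end{lemma}

\begin{proof}
The first inequality holds as $\rank\cA-\rank\cB=(r-r')^2$. The image of a member of the pencil has $\delta\geq-2$, while its saturation in $P'$ has $\delta\leq h$. So the rank of this member drops by at most $h+2$ at any point of $Y$, and is everywhere at least $r-12h$. The same lower bound then holds for the non-trivial combinations of $\alpha$ and $\beta$ with coefficients in $\overline{\C(Y)}$, as one sees by evaluating at a point of a finite cover of $Y$.

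The rank of $\cA$ is the dimension of the endomorphism algebra of the pencil over $\overline{\C(Y)}$. By Kronecker's theorem \cite[Chapter XII]{Gan}, the pencil is a direct sum of singular blocks and of Jordan blocks, with eigenvalues in the projective line. Each singular block contributes one dimension to the kernel or to the cokernel of every member. Each Jordan block contributes one dimension to the kernel of the member given by its eigenvalue. The kernels have dimension at most $12h$ and the cokernels at most $15h$. So there are at most $27h$ singular blocks, and at most $12h$ Jordan blocks for each eigenvalue.

Write $|B|$ for the sum of the dimensions of the source and the target of a block $B$. The spaces of homomorphisms between blocks are classical, see \cite{DE}, and we only need the following bounds:
\begin{itemize}
\item $\dim\Hom(B,B')\leq|B|+|B'|$ if $B$ and $B'$ are singular;
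\item $\Hom(B,B')$ and $\Hom(B',B)$ have dimension at most $|B|$ if $B$ is a Jordan block;
\item there are no homomorphisms between Jordan blocks with different eigenvalues.
\end{itemize}
Summing over all ordered pairs of blocks, we find
$$
\rank\cA\leq(2\cdot27+12)\,h\,(r+r')\leq140\,hr=140\,\sigma.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for a generic line bundle]
Spread $(P_0,P',\alpha,\beta)$ out to a family over a smooth irreducible $K_0$-variety, of which it is the fibre at a generic point. At this point, the differential of the classifying map of $P'$ has rank $\gamma(P')$, and it factors through $\mathbb{H}^1$. Therefore
$$
\gamma(P')\leq\dim\mathbb{H}^1\leq h^1(\cA)+h^0(\cB).
$$
The sheaf $\sHom(P_0,P')$ contains $\sHom(P,P')$ with finite colength, and the latter is semistable of non-negative slope. So the Harder--Narasimhan slopes of $\cB$ modulo torsion are non-negative. A semistable bundle of non-negative slope satisfies $h^0\leq\deg+\rank$, and hence
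$$
h^0(\cB)\leq\deg\cB+\rank\cB.
$$
Since $P$ and $P'$ are simple, we have $h^0(\cA)\leq\dim\Hom(P_0,P)+1\leq2r+2$. By Riemann--Roch,
$$
h^1(\cA)\leq2r+2-\deg\cA+(g-1)\rank\cA.
$$
Finally, $\deg\cB-\deg\cA=2\deg\sHom(P_0,P')\leq2\sigma+4r'$. By \eqref{eq:h}, $2r+2+5r'\leq\sigma$. Combining these bounds with Lemma \ref{lem:commutant}, we obtain
$$
\gamma(P')+r'\leq3\sigma+140\,g\,\sigma\leq283(g-1)\sigma<\tfrac12n(g-1).
$$
This contradicts \eqref{eq:many}, and so \eqref{eq:assume} is impossible.
\end{proof}

\section{Some consequences}
\label{sec:consequences}

\subsection{Bundles of higher rank}
We complete the proofs of the statements of Section \ref{sec:intro}, using Beauville's reduction to line bundles.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a rank $a$ and a degree $d$. Let $\pi:X'\to X$ be a connected \'etale cover of degree $a$, and let $L$ be a generic line bundle of degree $d$ on $X'$. Then $V=\pi_*L$ has rank $a$ and degree $d$. By Section \ref{sec:descent}, applied to the cover $f\circ\pi$ of degree $N=an$, the bundle $f_*V$ satisfies the stated inequalities. These define an open condition on $V$, by properness of relative Quot schemes. As the stack of bundles of rank $a$ and degree $d$ on $X$ is irreducible, they hold for a general $V$.
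\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
If $\mu(F)\geq\mu(f_*V)$, then $s(F)\leq0$, so that $\min(k,N-k)\geq N/(2000\,w(N))$ by Theorem \ref{thm:main}. The remaining assertions follow from the estimate for $w(N)$ given after \eqref{eq:w}.
\end{proof}

\subsection{Special line bundles}
The margin in Theorem \ref{thm:main} also bounds the size of the locus on which a destabilising subbundle of given rank exists.

\begin{corollary}
Let $0<k\leq n/2$, and let $Z\subset\Pic^d$ be an irreducible component of the closed locus of those $L$ for which $f_*L$ has a subbundle of rank $k$ and of slope at least $\mu(f_*L)$. Then
$$
\operatorname{codim}Z\geq\frac{n}{1000\,k}-2\,w(n).
$$
\end{corollary}

\begin{proof}
Let $j=\operatorname{codim}Z$. As in the proof of Proposition \ref{prop:moduli}, every line bundle of degree $d+j$ is of the form $L(D)$, with $L\in Z$ and $D$ effective. Its direct image then has a subbundle of rank $k$ with Segre invariant at most $kj$, and Theorem \ref{thm:main} applies.
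\end{proof}

\begin{thebibliography}{99}

\bibitem{B00} A. Beauville, \emph{On the stability of the direct image of a generic vector bundle}, unpublished note, 2000.

\bibitem{B06} A. Beauville, \emph{Vector bundles on curves and theta functions}, Moduli spaces and arithmetic geometry (Kyoto, 2004), Adv. Stud. Pure Math. \textbf{45} (2006), 145--156.

\bibitem{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem{CLV} I. Coskun, E. Larson and I. Vogt, \emph{Generic Beauville's conjecture}, arXiv:2307.04730.

\bibitem{CLVsurvey} I. Coskun, E. Larson and I. Vogt, \emph{Stability of natural bundles on curves}, arXiv:2602.03944.

\bibitem{DE} J. W. Demmel and A. Edelman, \emph{The dimension of matrices (matrix pencils) with given Jordan (Kronecker) canonical forms}, Linear Algebra Appl. \textbf{230} (1995), 61--87.

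\bibitem{Gan} F. R. Gantmacher, \emph{The theory of matrices}, vol. 2, Chelsea, New York, 1959.

\bibitem{GK} P. B. Gothen and A. D. King, \emph{Homological algebra of twisted quiver bundles}, J. London Math. Soc. (2) \textbf{71} (2005), 85--99.

\bibitem{GL} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem{LL} A. Landesman and D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. \textbf{37} (2024), 683--729.

\bibitem{MP} V. B. Mehta and C. Pauly, \emph{Semistability of Frobenius direct images over curves}, Bull. Soc. Math. France \textbf{135} (2007), 105--117.

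\bibitem{MS} S. Mukai and F. Sakai, \emph{Maximal subbundles of vector bundles on a curve}, Manuscripta Math. \textbf{52} (1985), 251--256.

\bibitem{Ray} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\end{thebibliography}

\end{document}
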